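\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Tp}{\mathcal{T}^{(p)}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\EB}{\mathcal{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\unc}{\mathbf{k}}
\newcommand{\aunc}{\widetilde{\mathbf{k}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Greedy-type bases in convexified Tsirelson spaces]{An elementary approach to greedy-type bases in the convexified Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
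Albiac and Ansorena proved that the $p$-convexified Tsirelson space $\Tp$ has a continuum of permutatively non-equivalent greedy bases if $1<p<\infty$ and $p\ne2$, and a continuum of non-equivalent conditional almost greedy bases for every $0<p<\infty$. We give short, self-contained proofs of both theorems, including their quantitative assertions. A shift argument shows that $\Tp$ absorbs any sequence of spaces uniformly complemented in finite-dimensional $\ell_p$-spaces. The theorems then reduce to computations with three explicit quasi-norms.
\end{abstract}

\maketitle

\section{Introduction}\noindent
In 1974 Tsirelson \cite{Ts} found a Banach space containing neither $c_0$ nor any $\ell_p$, and Figiel and Johnson \cite{FJ} described its dual $\Ts$ and the convexifications $\Tp$. Although $\Tp$ contains no copy of $\ell_p$, the bases of the two spaces have much in common. For instance, if $0<p\le1$ or $p=2$, then $\Tp$ has only one normalized unconditional basis up to equivalence and permutation \cite{BCLT,CK,W97}.

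Albiac and Ansorena \cite{AA} extended the analogy to greedy approximation. They showed that for every other value of $p$ the space $\Tp$ has a continuum of permutatively non-equivalent greedy bases. They also showed that for all $0<p<\infty$ it has a continuum of conditional almost greedy bases, told apart by their conditionality parameters. Their argument uses the fast growing hierarchy to identify Tsirelson sums, together with the Schr\"oder--Bernstein principle for unconditional bases. The greedy bases are made of full levels of the Haar system, as in \cite{DHK}, and are distinguished by means of an almost disjoint family, equi-integrability and the lattice concavity of $\Tp$. The almost greedy bases rest on the theory developed in \cite{AADK,AAW}.

In this note we reprove these results without those tools (Theorems~\ref{thm:greedy}, \ref{thm:small} and \ref{thm:large}, and Corollary~\ref{cor:AG}). We keep from \cite{AA} the plan of placing finite-dimensional pieces in a Tsirelson sum. What makes the proof short is that the pieces may be placed as far apart as we wish, so their dimensions never need to be estimated. Moreover, for greedy bases we replace the Haar system with Rosenthal's norms, for which one application of H\"older's inequality computes a separating invariant. The proof of Theorem~\ref{thm:greedy} ends with Section~\ref{sect:greedy}. Apart from the characterizations of greedy-type bases recalled below, we quote only textbook facts such as Khintchine's inequality and the Riesz--Thorin theorem. Known ingredients are credited where they appear, and are proved in the form we need.

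Let us fix the terminology. The field $\FF$ is real or complex, logarithms are in base $2$, and $p'$ is the exponent conjugate to $p$. A \emph{basis} is a semi-normalized Schauder basis $\XB=(x_k)_{k=1}^\infty$ of a quasi-Banach space. We denote by $S_A$ the coordinate projection onto $A\subseteq\NN$, and put $S_n=S_{\{1,\dots,n\}}$ and $\Ind_A=\sum_{k\in A}x_k$. The \emph{fundamental function} is $m\mapsto\sup_{\abs{A}\le m}\norm{\Ind_A}$, and $\XB$ is \emph{democratic} if $\norm{\Ind_A}\lesssim\norm{\Ind_B}$ whenever $\abs{A}\le\abs{B}$.

A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{x_k^*(f)}\ge\abs{x_j^*(f)}$ for all $k\in A$ and $j\notin A$. The basis is \emph{quasi-greedy} if $\norm{S_Af}\lesssim\norm{f}$ for all such $A$ and $f$; it suffices to check this for finitely supported $f$. It is \emph{greedy} if $\norm{f-S_Af}\lesssim\norm{f-g}$ for all such $A$ and $f$ and all $g$ with at most $\abs{A}$ nonzero coefficients. It is \emph{almost greedy} if this is required only of $g=S_Bf$ with $\abs{B}=\abs{A}$. We use two standard facts.
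\begin{itemize}[leftmargin=*]
\item An unconditional democratic basis of a Banach space is greedy, with a constant that depends only on the unconditionality and democracy constants \cite{KT}.
\item A quasi-greedy democratic basis is almost greedy (\cite{DKKT}; see \cite{AABW} for quasi-Banach spaces).
\end{itemize}
The \emph{conditionality parameters} of $\XB$ are
\[
\unc_m=\sup_{\abs{A}\le m}\norm{S_A},\qquad
\aunc_m=\sup\{\norm{S_Af}\colon \norm{f}\le1,\ f=S_mf,\ A\subseteq\NN\}.
\]
We have $1\le\aunc_m\le\unc_m$, and $\XB$ is unconditional if and only if $(\unc_m)$ is bounded. Finally, $X\unlhd_C Y$ means that there is a contraction from $X$ into $Y$ with a left inverse of norm at most $C$.

\section{Preparatory lemmas}\noindent
Nonzero vectors of $c_{00}$ are \emph{successive} if the support of each one lies to the left of the support of the next. Let $K$ be the smallest subset of $c_{00}$ that contains $0$ and the unit vectors $e_k$, and that contains $\frac12(g_1+\dots+g_n)$ whenever $g_1,\dots,g_n\in K$ are successive and supported in $[n,\infty)$. The spaces $\Ts$ and $\Tp$ are the completions of $c_{00}$ under
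\[
\norm{f}_\Ts=\sup_{g\in K}\sum_k g_k\abs{f_k},\qquad
\norm{f}_{\Tp}=\norm{\,\abs{f}^p}_\Ts^{1/p}.
\]
By induction, $K$ is stable under deleting coordinates, and under moving coordinates to the right while keeping their order. So the latter operation does not decrease $\norm{\cdot}_\Ts$.

A finite set $B\subseteq\NN$ is \emph{admissible} if it is empty or $\abs{B}\le\min B$. In that case $\frac12\Ind_B\in K$, whence
\begin{equation}\label{eq:adm}
\tfrac12\norm{f}_1\le\norm{f}_\Ts\le\norm{f}_1\quad\text{if $\supp f$ is admissible.}
\end{equation}
The \emph{upper half} of a finite set $A$, formed by its $\lceil\abs{A}/2\rceil$ largest elements, is admissible. Therefore
\begin{equation}\label{eq:dem}
\abs{A}/4\le\norm{\Ind_A}_\Ts\le\abs{A}.
\end{equation}

For $j\ge0$ let $I_j=\NN\cap[2^j,2^{j+1})$, and for finitely nonzero $a=(a_j)_{j\ge0}$ put $\lambda(a)=\lVert\sum_ja_je_{2^j}\rVert_\Ts$. The only other information on $\Ts$ that we need is a special case of the blocking results of Casazza, Johnson and Tzafriri \cite{CJT} (see also \cite{CS}). We prove it by the customary splitting of functionals into three parts.

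\begin{lemma}\label{lem:T}
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item $\lambda(a_0,a_1,\dots)\le\lambda(0,a_0,a_1,\dots)\le3\lambda(a_0,a_1,\dots)$.
\item If $f\in c_{00}$ and $a_j=\norm{S_{I_j}f}_1$, then $\frac12\lambda(a)\le\norm{f}_\Ts\le3\lambda(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality comes from moving coordinates to the right. For the second, it suffices to show that for each $g\in K$ the vector $g'=(g_{2k})_{k=1}^\infty$ is a sum of at most three successive elements of $K$. This is clear for unit vectors. Let $g=\frac12(g_1+\dots+g_n)$ be as in the definition of $K$, and put $r=\lceil n/2\rceil$. By induction, $2g'$ is a sum of at most $6r$ successive elements of $K$ supported in $[r,\infty)$. Group together the first $r$ of them, the next $2r$, and the remaining ones, which number at most $3r$. These groups are supported in $[r,\infty)$, $[2r,\infty)$ and $[4r,\infty)$, respectively. So half the sum of each group belongs to $K$.

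(ii) The vector $f$ is a convex combination of vectors $\sum_j\varepsilon_ja_je_{k_j}$ with $\abs{\varepsilon_j}=1$ and $k_j\in I_j$. Moving $k_j$ to $2^{j+1}$ and using (i) gives the upper bound. For the lower bound it suffices to see that the linear map $g\mapsto\frac12\sum_jg_{2^j}\Ind_{I_j}$ sends $K$ into $K$. It sends unit vectors into $K$ because each $I_j$ is admissible. It also preserves the order of supports and does not lower their minima, so induction applies.
\end{proof}

The second lemma is due to Rosenthal \cite{Ro}.

\begin{lemma}\label{lem:R}
Let $2<q<\infty$ and $w\in(0,1]^n$. Equip $X=\FF^n$ with the norm $\max\{\norm{a}_q,\norm{wa}_2\}$, where $wa=(w_ka_k)_k$. Then $X\unlhd_C\ell_q^N$ for some $N$, and $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Define $\pi_k\in(0,1]$ by $\pi_k^{1/2-1/q}=w_k$. The substitution $a_k=\pi_k^{1/q}c_k$ turns the norm of $X$ into
\[
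\nu(c)=\max\Big\{\Big(\sum\pi_k\abs{c_k}^q\Big)^{1/q},\Big(\sum\pi_k\abs{c_k}^2\Big)^{1/2}\Big\}.
\]
On a finite probability space $\Omega$ take independent symmetric variables $\xi_k$ with values in $\{-1,0,1\}$ and $\Ex\xi_k^2=\pi_k$. Then $L_q(\Omega)$ is isometric to some $\ell_q^N$. Put $Jc=\sum c_k\xi_k$ and $Pf=(\pi_k^{-1}\Ex(f\xi_k))_k$, so that $PJc=c$.

The map $P$ is a contraction from $L_2(\Omega)$ into $\ell_2(\pi)$ by Bessel's inequality, and it is plainly a contraction from $L_\infty(\Omega)$ into $\ell_\infty$. By interpolation and the inequality $\norm{f}_2\le\norm{f}_q$, we get $\nu(Pf)\le\norm{f}_q$.

To bound $J$, let $\sigma^2=\sum_i\abs{c_i}^2\xi_i^2$ and $\sigma_k^2=\sum_{i\ne k}\abs{c_i}^2\xi_i^2$. Khintchine's inequality, applied conditionally on $(\abs{\xi_k})_k$, gives $\norm{Jc}_q\lesssim\norm{\sigma}_q$. By independence,
\[
\Ex\sigma^q=\sum_k\pi_k\abs{c_k}^2\,\Ex\big(\abs{c_k}^2+\sigma_k^2\big)^{q/2-1}
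\lesssim\nu(c)^q+\nu(c)^2\norm{\sigma}_q^{q-2}.
\]
Hence $\norm{\sigma}_q\lesssim\nu(c)$.
\end{proof}

Taking $w_k=1$, and dualizing if $p<2$, we recover the familiar fact that for $1<p<\infty$ there is $C$ such that
\begin{equation}\label{eq:l2}
\ell_2^n\unlhd_C\ell_p^N\quad\text{for every $n$ and some $N=N(n)$.}
\end{equation}

\section{Absorbing direct sums into $\Tp$}\noindent
Fix $0<p<\infty$. In this section quasi-norms are norms if $p\ge1$ and $p$-norms if $p<1$. Given finite-dimensional spaces $(V_j)_{j\ge0}$, possibly null, let $\Sigma(V_j)$ be the completion of their algebraic direct sum under
\[
\norm{(v_j)_j}=\lambda\big((\norm{v_j}^p)_j\big)^{1/p}.
\]
Lemma~\ref{lem:T} says that $\Sigma(\ell_p^{2^j})\simeq\Tp$, and that shifting the summands one place does not change the isomorphic type of the sum. This allows a one-step version of Pe\l czy\'nski's decomposition method \cite{Pe}.

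\begin{lemma}\label{lem:absorb}
Suppose that $Z_j:=(V_0\oplus\dots\oplus V_j)_{\ell_p}\unlhd_C\ell_p^{2^j}$ for all $j\ge0$. Then $\Tp\oplus\Sigma(V_j)\simeq\Tp$, with a constant depending only on $p$ and $C$.
\end{lemma}

\begin{proof}
Put $V=\Sigma(V_j)$, $Z=\Sigma(Z_j)$ and $Z_{-1}=\{0\}$. Since $Z_j=Z_{j-1}\oplus_pV_j$,
\[
Z\simeq\Sigma(Z_{j-1})\oplus V\simeq Z\oplus V.
\]
Since $Z\unlhd_C\Sigma(\ell_p^{2^j})$, there is $W$ with $\Tp\simeq W\oplus Z$. Thus $\Tp\simeq W\oplus Z\oplus V\simeq\Tp\oplus V$.
\end{proof}

Let $E$ be the completion of $c_{00}$ under a quasi-norm, let $\EB$ be its unit vector system, and put $E_n=[e_1,\dots,e_n]$. We call $E$ a \emph{$p$-model} with constant $C$ if
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item $\norm{S_n}\le C$ for all $n$;
\item $C^{-1}\abs{A}^{1/p}\le\norm{\Ind_A}\le C\abs{A}^{1/p}$ for all finite $A$; and
\item for every $n$ there is $N$ such that $E_n\unlhd_C\ell_p^N$.
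\end{enumerate}
No bound on $N$ is required.

To distinguish unconditional bases we measure how far $m$ of their vectors can be from the $\ell_p$-basis. Given a basis $\XB=(x_k)$ and a finite set $F$, let $\delta_m[\XB,F]$ be the least $D$ such that
\[
D^{-1}\norm{a}_p\le\Big\lVert\sum a_kx_k\Big\rVert\le D\norm{a}_p
\]
whenever $a$ vanishes on $F$ and has at most $m$ nonzero entries. Set $\delta_m[\XB]=\delta_m[\XB,\emptyset]$ and $\delta_m^\infty[\XB]=\inf_F\delta_m[\XB,F]$. Permutatively equivalent bases have equivalent sequences $(\delta_m^\infty)_m$.

\begin{theorem}\label{thm:transfer}
Let $E$ be a $p$-model with constant $C$. There is a space $X\simeq\Tp$ with a basis $\XB$ such that
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\norm{\Ind_A}\approx\abs{A}^{1/p}$ for all finite $A$;
\item $\XB$ is quasi-greedy if $\EB$ is;
\item $\unc_m[\XB]=\unc_m[\EB]$ and $\aunc_{m(m+1)}[\XB]\ge\aunc_m[\EB]$; and
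\item $\delta_m^\infty[\XB]\approx\delta_m[\EB]$.
\end{enumerate}
The constants in the isomorphism, in (i) and in (iv) depend only on $p$ and $C$.
\end{theorem}

\begin{proof}
Let $E_n\unlhd_C\ell_p^{N_n}$, and choose $j_1<j_2<\cdots$ with $N_1+\dots+N_n\le2^{j_n}$. Put $V_{j_n}=E_n$, and $V_j=\{0\}$ for all other $j$. By Lemma~\ref{lem:absorb},
\[
X:=\Tp\oplus_p\Sigma(V_j)\simeq\Tp.
\]
Let $\XB$ list the unit vectors of $\Tp$ in the odd positions, and those of $E_1,E_2,\dots$, in this order, in the even positions.

A coordinate projection acts separately on $\Tp$ and on each $E_n$, and its norm is the supremum of the norms of these restrictions. Initial segments restrict to initial segments, and greedy sets restrict to greedy sets. Also, $E_m$ is spanned by vectors among the first $m(m+1)$ of $\XB$. These remarks show that $\XB$ is a basis satisfying (ii) and (iii).

Suppose that $A$ selects $m'$ vectors from $\Tp$ and $m_j$ from $V_j$. Since $m_j\le2^j$, there is $B\subseteq\NN$ with $\abs{B\cap I_j}=m_j$ for all $j$. By (M2), Lemma~\ref{lem:T}(ii) and \eqref{eq:dem},
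\[
\norm{\Ind_A}^p\approx m'+\lambda((m_j)_j)\approx m'+\norm{\Ind_B}_\Ts\approx\abs{A}.
\]

To prove (iv), delete the vectors $e_k\in\Tp$ with $k<m$ and the summands $V_j$ with $2^j<m$. If $x=(f,(v_j))$ is a combination of $m$ of the remaining vectors, then $\norm{x}^p\approx\norm{f}_p^p+\sum_j\norm{v_j}^p$ by \eqref{eq:adm}. Hence $\delta_m^\infty[\XB]\lesssim\delta_m[\EB]$. Conversely, deleting finitely many vectors leaves $E_n$ intact for all large $n$, so $\delta_m^\infty[\XB]\ge\delta_m[\EB]$.
\end{proof}

\section{A continuum of greedy bases in $\Tp$ for $1<p<\infty$, $p\ne2$}\label{sect:greedy}\noindent
Our first models are Rosenthal's spaces and their duals. Spaces of this kind have served before as examples in greedy approximation (see, e.g., \cite{BDKOW}). In particular, we do not claim as new the remark that the weight $(k^{1/q-1/2})_k$ gives a democratic basis, which to our recollection appears in \cite{W03}. We perturb that weight by a power of the logarithm.

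\begin{theorem}\label{thm:greedy}
Let $1<p<\infty$, $p\ne2$. There are greedy bases $\XB_s$, $0<s<1$, of $\Tp$, no two of which are permutatively equivalent. Their greedy constants are uniformly bounded, and their fundamental functions are uniformly equivalent to $(m^{1/p})_{m=1}^\infty$.
\end{theorem}

\begin{proof}
Put $q=\max\{p,p'\}$ and $\theta=1/2-1/q>0$. For $0<s<1$ consider on $c_{00}$ the norm
\[
\norm{a}_{(s)}=\max\{\norm{a}_q,\norm{wa}_2\},\qquad
w_k=\left(\frac{(1+\log k)^{s-1}}{k}\right)^{\theta}.
\]
Its coordinate projections are contractions, and $w$ decreases from $w_1=1$. If $\abs{A}=m$, then $\sum_{k\in A}w_k^2\le\sum_{k=1}^mk^{2/q-1}\le\frac q2m^{2/q}$, so
\begin{equation}\label{eq:Rdem}
m^{1/q}\le\norm{\Ind_A}_{(s)}\le(q/2)^{1/2}\,m^{1/q}.
\end{equation}
Together with Lemma~\ref{lem:R}, this shows that we have a $q$-model whose constant does not depend on $s$. By H\"older's inequality and its case of equality,
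\begin{equation}\label{eq:delta}
\delta_m=\Big(\sum_{k=1}^mw_k^{1/\theta}\Big)^{\theta}\approx(1+\log m)^{s\theta},
\end{equation}
with constants that may depend on $s$.

If $p>2$, let $E$ be this model. If $p<2$, let $E$ be defined by the dual norm. Since coordinate projections are contractions, the two norms are dual to each other on each finite set of coordinates. So (M1), (M3) and \eqref{eq:delta} pass to $E$, with $p$ in place of $q$. So does (M2), by \eqref{eq:Rdem} and
\[
\abs{A}/\norm{\Ind_A}_{(s)}\le\norm{\Ind_A}_E\le\norm{\Ind_A}_p.
\]

In both cases $E$ is a $p$-model with $\unc_m=1$ and with constant independent of $s$. Theorem~\ref{thm:transfer} yields a basis $\XB_s$ of $\Tp$ that is unconditional and satisfies $\norm{\Ind_A}\approx\abs{A}^{1/p}$, both uniformly in $s$. Hence these bases are uniformly greedy. Finally, $\delta_m^\infty[\XB_s]\approx(1+\log m)^{s\theta}$, so the permutative equivalence class of $\XB_s$ determines $s$.
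\end{proof}

\section{A continuum of conditional almost greedy bases in $\Tp$ for $0<p<\infty$}\noindent
By Theorem~\ref{thm:transfer}, it only remains to exhibit quasi-greedy $p$-models with prescribed conditionality parameters. As in \cite{AA}, the construction depends on whether $p\le1$ or $p>1$.

\subsection{The case $0<p\le1$}
The model is a basic sequence of the type introduced by Lindenstrauss \cite{Li}, whose greedy properties were found by Dilworth and Mitra \cite{DM} for $p=1$ and by Albiac, Ansorena and Wojtaszczyk \cite{AAW} in general. We derive (M1), (M3) and quasi-greediness from the single inequality \eqref{eq:flow}.

\begin{theorem}\label{thm:small}
Let $0<p\le1$, and let $\eta\colon[1,\infty)\to[1,\infty)$ be concave and increasing. Then $\Tp$ has an almost greedy basis with fundamental function equivalent to $(m^{1/p})_{m=1}^\infty$ and $\unc_m\approx\eta^{1/p}(\log m)$ for $m\ge2$. In particular, the basis is conditional if and only if $\eta$ is unbounded.
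\end{theorem}

\begin{proof}
If $\eta$ is bounded, take the unit vector basis. Otherwise, let $2\le d_1\le d_2\le\cdots$ be integers to be chosen at the end. Consider the rooted tree in which each node of level $n-1$ has $d_n$ children, so that level $n\ge0$ has $N_n=d_1\cdots d_n$ nodes. Label the nodes with $\NN$, level by level. If $k$ has $d$ children, let $Ue_k$ be $d^{-1/p}$ times the indicator of the set of its children. This defines a linear isometry $U$ of $\ell_p$. Let $E$ be given by
\[
\norm{f}_E=\norm{f-Uf}_p.
\]

If $g$ is supported on a finite set $A$, the identity $\norm{Ug}_p=\norm{g}_p$ gives
\[
\sum_{k\notin A}\abs{(Ug)_k}^p=\sum_{k\in A}\big(\abs{g_k}^p-\abs{(Ug)_k}^p\big)\le\norm{S_A(g-Ug)}_p^p.
\]
Therefore
\begin{equation}\label{eq:flow}
\norm{S_A(g-Ug)}_p^p\le\norm{g}_E^p\le2\norm{S_A(g-Ug)}_p^p.
\end{equation}
The map $g\mapsto S_n(g-Ug)$ is triangular with unit diagonal. By \eqref{eq:flow} it is a $2^{1/p}$-isomorphism from $E_n$ onto $\ell_p^n$, and (M3) follows. Since the entries of $U\Ind_A$ are at most $1/2$, we have $\frac12\abs{A}^{1/p}\le\norm{\Ind_A}_E\le(2\abs{A})^{1/p}$, which is (M2).

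Let $A^\circ$ be the set of nodes in $A$ that have a parent outside $A$. Applying \eqref{eq:flow} to $g=S_Af$ gives
\[
\norm{S_Af}_E^p\le2\norm{f}_E^p+2\sum_{k\in A^\circ}\abs{f_k}^p.
\]
If $A$ is an initial segment then $A^\circ$ is empty, which proves (M1). If $A$ is a greedy set of $f$ and $k\in A^\circ$, then $\abs{(Uf)_k}\le\abs{f_k}/2$, so $\abs{f_k}\le2\abs{(f-Uf)_k}$. Thus $\EB$ is quasi-greedy.

We next show that
\begin{equation}\label{eq:ktree}
n/2\le\unc_m^p\le2(n+3)\quad\text{if } N_n\le m<N_{n+1}.
\end{equation}
Let $\abs{A}\le m$ and $b=f-Uf$, so that $f=\sum_{i\ge0}U^ib$ coordinatewise. The vector $U^ie_k$ has norm one in $\ell_p$ and is constant on its support, which has at least $N_i$ points. Hence
\[
\norm{S_Af}_E^p\le2\norm{S_Af}_p^p\le2\norm{b}_p^p\sum_{i\ge0}\min\{1,m/N_i\}\le2(n+3)\norm{f}_E^p.
\]
For the lower bound, with $n\ge1$, take $f=\sum_{i<n}U^ie_1$ and let $A$ be the union of the even levels $i<n$. Then $\abs{A}<N_n$, $\norm{f}_E^p=2$ and $\norm{S_Af}_E^p\ge n$.

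Finally, $\phi(t)=\eta(t+2)-\eta(2)$ is a concave increasing bijection of $[0,\infty)$, and $1+\phi(t)\approx\eta(t)$ for $t\ge1$. Its inverse $\psi$ is convex, so the integers $d_n=2^{\lceil\psi(n)-\psi(n-1)\rceil}\ge2$ are non-decreasing. With $D=1+1/\psi(1)$ we have
\[
\psi(n)\le\log N_n\le\psi(n)+n\le D\psi(n)\le\psi(Dn).
\]
Thus $N_n\le m<N_{n+1}$ implies $n\le\phi(\log m)\le D(n+1)$. By \eqref{eq:ktree}, $\unc_m^p\approx\eta(\log m)$, and Theorem~\ref{thm:transfer} completes the proof.
\end{proof}

\subsection{The case $1<p<\infty$}
Here the model is the simplest instance of the Dilworth--Kalton--Kutzarova construction \cite{DKK,AADK}, and its properties can be checked directly. Its input is a conditional basis of a Hilbert space. Following Babenko \cite{Ba} and Garrig\'os and Wojtaszczyk \cite{GW}, we obtain one from a weight on the unit circle. A weight with both a zero and a pole makes their `rotation' of two bases unnecessary.

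Fix $0<\alpha<1$. For finitely nonzero $c=(c_j)_{j\ge0}$ put $\tilde c=((-1)^jc_j)_{j\ge0}$ and
\[
\norm{c}_H^2=\int\Big\lvert\sum_jc_jz^j\Big\rvert^2\omega(z),\qquad
\omega(z)=\abs{\frac{1-z}{1+z}}^\alpha,
\]
where integrals are taken with respect to normalized measure on the circle. The proof of (i) below is the argument of Helson and Szeg\H{o} \cite{HS}.

\begin{lemma}\label{lem:H}
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item The partial sum projections are uniformly bounded for $\norm{\cdot}_H$. Consequently, $\norm{c}_\infty\lesssim\norm{c}_H\lesssim\norm{c}_1$.
\item If $c$ is supported in $[0,r)$, then $r^{-\alpha/2}\norm{c}_2\lesssim\norm{c}_H\lesssim r^{\alpha/2}\norm{c}_2$.
\item If $c$ is the indicator of $[0,r)$, then $\norm{\tilde c}_H\gtrsim r^\alpha\norm{c}_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma=\alpha\pi/2$. The function $h(z)=((1-z)/(1+z))^\alpha$ belongs to the Hardy space $H^1$ and has boundary values $\omega e^{\pm i\gamma}$. So $\abs{\omega-h\cos\gamma}=\omega\sin\gamma$. If $u$ and $v$ are polynomials and all frequencies of $v$ exceed those of $u$, then $\int v\bar uh=0$. Hence $\abs{\int v\bar u\omega}\le\sin\gamma\,\norm{u}\norm{v}$ in the norm of $L_2(\omega)$, and therefore $\norm{u+v}\ge\cos\gamma\,\norm{u}$. The second assertion follows because all monomials have the same norm.

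(ii) Let $F=\sum c_jz^j$. On the arc $\abs{1+z}<1/r$ we have $\abs{F}^2\le r\norm{c}_2^2$, and the integral of $\omega$ over this arc is $\lesssim r^{\alpha-1}$. Off the arc, $\omega\le(2r)^\alpha$. This gives the upper bound. Since $\omega(-z)=1/\omega(z)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\norm{c}_2^2\le\norm{c}_H\norm{\tilde c}_H,
\end{equation}
so the lower bound follows from the upper bound for $\tilde c$.

(iii) Now $\abs{F}\le\min\{r,2/\abs{1-z}\}$, whence
\[
\norm{c}_H^2\lesssim1+\int_0^1\min\{r,1/t\}^2\,t^\alpha\,dt\lesssim r^{1-\alpha}.
\]
By \eqref{eq:CS}, $\norm{\tilde c}_H/\norm{c}_H\ge r/\norm{c}_H^2\gtrsim r^\alpha$.
\end{proof}

The next statement contains the corresponding theorem of \cite{AA}. There $\alpha\ge\max\{1/p,1/p'\}$, which exceeds $\abs{1-2/p}$, and the upper estimate is given only with exponents larger than $\alpha$. For the space $\ell_p$, exact growth was obtained by Ansorena \cite{An} in the wider range $\abs{1/2-1/p}\le\alpha<1$.

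\begin{theorem}\label{thm:large}
Let $1<p<\infty$ and $0<\alpha<1$, with $\alpha\ge\abs{1-2/p}$. Then $\Tp$ has a conditional almost greedy Schauder basis with fundamental function equivalent to $(m^{1/p})_{m=1}^\infty$ and $\unc_m\approx\aunc_m\approx(\log m)^\alpha$ for $m\ge2$.
\end{theorem}

\begin{proof}
For $j\ge0$ and $f\in c_{00}$ put
\[
v_j=2^{-j/p}\Ind_{I_j},\quad (Rf)_j=2^{-j/p'}\sum_{k\in I_j}f_k,\quad
Pf=\sum_j(Rf)_jv_j,\quad Qf=f-Pf.
\]
Thus $P$ averages over the blocks $I_j$, $\norm{Pf}_p=\norm{Rf}_p\le\norm{f}_p$, and $RQ=0$. Let $E$ be given by
\[
\norm{f}_E=\norm{Qf}_p+\norm{Rf}_H.
\]
The key estimate is
\begin{equation}\label{eq:key}
\norm{S_Bf}_E\lesssim\norm{S_Bf}_p\lesssim\norm{f}_E\quad\text{if $B$ is admissible.}
\end{equation}
To see this, put $\beta_j=2^{-j}\abs{B\cap I_j}$, and suppose that $\min B\in I_r$. Then $\beta_j=0$ for $j<r$ and $\beta_j\le2^{r+1-j}$ for $j\ge r$. H\"older's inequality gives $\norm{RS_Bf}_1\le\sum_j\beta_j^{1/p'}\norm{S_Bf}_p$, and the triangle inequality gives $\norm{S_Bf}_p\le\norm{Qf}_p+(\sum_j\beta_j)^{1/p}\norm{Rf}_\infty$. So \eqref{eq:key} follows from Lemma~\ref{lem:H}(i).

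We check that $E$ is a $p$-model. The projections $S_{2^r-1}$ are uniformly bounded by Lemma~\ref{lem:H}(i). Any other $S_n$ differs from one of them by the projection onto a subset of a block, which is admissible. This proves (M1).

Let $H_r$ be the $r$-dimensional Hilbert space of sequences supported in $[0,r)$, with the norm $\norm{\cdot}_H$. The map $f\mapsto(Qf,Rf)$ from $E_{2^r-1}$ into $\ell_p^{2^r-1}\oplus_1H_r$ is an isometry, and it has the left inverse $(g,c)\mapsto Qg+\sum c_jv_j$, of norm at most $2$. With \eqref{eq:l2} and (M1), this proves (M3).

List a finite set $A$ in increasing order, and group together the elements whose positions lie in $I_i$. The $i$th group is admissible, has at most $2^i$ elements, and is empty unless $2^i\le\abs{A}$. Summing \eqref{eq:key} over the groups gives
\begin{equation}\label{eq:upper}
\norm{S_Af}_E\lesssim\abs{A}^{1/p}\max_{k\in A}\abs{f_k}.
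\end{equation}
This yields the upper bound in (M2). The lower bound is \eqref{eq:key} with $f=\Ind_A$ and $B$ the upper half of $A$.

To prove quasi-greediness, let $A$ be a greedy set of $f$ with $\abs{A}=m$. Put $B=A\setminus\{1,\dots,m\}$ and $B'=\{1,\dots,m\}\setminus A$. Then $B$ is admissible, $\abs{B}=\abs{B'}$, and
\[
S_Af=S_mf+S_Bf-S_{B'}f.
\]
The entries of $f$ on $B$ dominate those on $B'$ in modulus, so $\norm{S_{B'}f}_E\lesssim\norm{S_Bf}_p$ by \eqref{eq:upper}. Hence $\norm{S_Af}_E\lesssim\norm{f}_E$ by (M1) and \eqref{eq:key}.

It remains to estimate the conditionality parameters. Since $\abs{1/2-1/p}\le\alpha/2$, Lemma~\ref{lem:H}(ii) shows that on $H_r$ the norms $\norm{\cdot}_H$ and $\norm{\cdot}_p$ agree within a factor $\lesssim r^\alpha$. It also shows that multipliers with entries in $[0,1]$ have norm $\lesssim r^\alpha$ on $H_r$. For any $A$, the sequence $RS_APf$ is the image of $Rf$ under the multiplier $(2^{-j}\abs{A\cap I_j})_j$. So, for $f\in E_{2^r-1}$,
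\[
\norm{S_Af}_E\le2\big(\norm{Qf}_p+\norm{Rf}_p\big)+\norm{RS_AQf}_H+\norm{RS_APf}_H\lesssim r^\alpha\norm{f}_E.
\]
If $\abs{A}\le2^r$, the set $A\cap[2^r,\infty)$ is admissible. Thus (M1) and \eqref{eq:key} give $\unc_{2^r}[\EB]\lesssim r^\alpha$.

Conversely, take $f=\sum_{j<r}v_j$, and let $A$ be the union of the blocks $I_j$ with $j<r$ even. Then $2S_Af-f=\sum_{j<r}(-1)^jv_j$, so $\aunc_{2^r-1}[\EB]\gtrsim r^\alpha$ by Lemma~\ref{lem:H}(iii). The basis provided by Theorem~\ref{thm:transfer} therefore satisfies $r^\alpha\lesssim\aunc_{4^r}\le\unc_{4^r}\lesssim r^\alpha$ for all $r\in\NN$, and the result follows.
\end{proof}

A \emph{perturbation} of a basis $(x_k)$ is a sequence $(a_kx_k)$, where the scalars $a_k$ are bounded and bounded away from zero.

\begin{corollary}\label{cor:AG}
For every $0<p<\infty$, the space $\Tp$ has a continuum of conditional almost greedy bases such that no perturbation of one of them is equivalent to a permutation of another.
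\end{corollary}

\begin{proof}
Perturbations and permutations leave $(\unc_m)$ unchanged, and equivalence changes it by a bounded factor. Apply Theorem~\ref{thm:small} with $\eta(t)=t^\alpha$, $0<\alpha<1$, if $p\le1$, and Theorem~\ref{thm:large} with $\abs{1-2/p}<\alpha<1$ if $p>1$.
\end{proof}

\end{document}
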